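\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\aPic}{\widehat{\operatorname{Pic}}}
\newcommand{\achow}{\widehat{\operatorname{CH}}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[theorem]
\numberwithin{equation}{section}
\title[The arithmetic Hodge index theorem]
{A short proof of the arithmetic Hodge index theorem in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a regular integral scheme, projective and flat over $\ZZ$, of
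relative dimension $d\ge 1$. A Hermitian line bundle $H$ on $X$ is
\emph{arithmetically ample} if
\begin{enumerate}
\item[(i)] $H$ is relatively ample,
\item[(ii)] the Chern form $c_1(H)$ is positive on $X(\CC)$, and
\item[(iii)] every horizontal integral closed subscheme $Y$ has positive
height $(H^{\dim Y}\mid Y)$.
\end{enumerate}
Write $L$ for multiplication by $\widehat c_1(H)$ on the real arithmetic Chow
groups $\achow^p(X)_\RR$ of Gillet and Soul\'e. These consist of real cycles
with Green currents, modulo the real span of the usual relations. The
arithmetic standard conjectures \cite{GS2} predict a hard Lefschetz theorem
and a Hodge index theorem for $L$. The purpose of this note is to give a
simpler proof of the following two theorems of A.~Moriwaki \cite{Mo}.

\begin{thmA}
Let $H$ be arithmetically ample.
\begin{enumerate}
\item The map $L^{d-1}:\achow^1(X)_\RR\to\achow^d(X)_\RR$ is injective.
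\item Every nonzero $x\in\achow^1(X)_\RR$ with $L^d(x)=0$ satisfies
$\adeg(x\cdot L^{d-1}(x))<0$.
\end{enumerate}
\end{thmA}

For the second theorem, let $f:X\to\Spec(O_K)$ be the morphism given by the
Stein factorization, where $K$ is a number field. Let $x_K\in\Pic(X_K)$ denote
the restriction of $x\in\achow^1(X)$ to the generic fiber.

\begin{thmB}
Let $H$ be arithmetically ample, and let $x\in\achow^1(X)$ satisfy
$(x_K\cdot H_K^{d-1})=0$. Then
\[
 \adeg\bigl(x^2\cdot\widehat c_1(H)^{d-1}\bigr)\le 0,
\]
with equality exactly when $nx=f^*(u)$ for some integer $n>0$ and some
$u\in\achow^1(\Spec(O_K))$.
\end{thmB}

The case $d=1$ is due to G.~Faltings \cite{Fa} and P.~Hriljac \cite{Hr}.
Moriwaki reduces to it by induction on $d$. The reduction uses an arithmetic
Bertini theorem, Einstein--Hermitian metrics, the geometric Hodge index
theorem, resolution of arithmetic surfaces and the Lefschetz theorem for
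$\pi_1$. The generalizations in \cite{YZ} and \cite{Zh2} also proceed by
hyperplane sections. X.~Yuan \cite{Yu} obtained the inequality in another way,
from the Brunn--Minkowski inequality and his theory of arithmetic Okounkov
bodies. Theorem~A, however, needs the equality condition as well.

Our main observation is that \emph{the equality condition follows from the
inequality itself, applied to the blow-up of $X$ along an algebraic point}.
This shows that the height function of $x$ is constant, so $x_K$ is torsion.
For the inequality we follow Yuan's idea, but apply Brunn--Minkowski directly
to finite unions of boxes, so that no limiting convex body has to be
constructed or measured.

All $d\ge1$ are treated at once, and neither the Faltings--Hriljac theorem nor
any of the five tools of the reduction is used. The substantial results we
quote are Zhang's theorem on small sections, the arithmetic Hilbert--Samuel
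formula and the positivity of the N\'eron--Tate height. None of them depends on
an arithmetic index theorem, and all three already underlie \cite{Mo}: the
first directly, the second through the first, and the third through \cite{Fa}
and \cite{Hr}.

Several smaller ideas are borrowed. The sets in Lemma~\ref{lem:BM} are
finite-level versions of the bodies of Boucksom and Chen \cite{BC}, which go
back to \cite{Ok} and \cite{LM}; thickening lattice points to cubes is a
standard device. Lemma~\ref{lem:height} is classical for integral coefficients
(cf.\ \cite{Se}). The pointwise identity in Step~2 and the use of Zariski's
lemma at the end are as in \cite{Mo}, and rescaling the metric of $H$ by a
constant occurs in \cite{Ta}. Shang \cite{Sh} also passes through the
constancy of a height function, which is obtained there by restricting to
curves. I have not seen the blow-up argument elsewhere.

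\section{Proof of Theorem B}

A blow-up of $X$ need not be regular, so we first work in a larger class. By an
\emph{arithmetic variety} we mean an integral scheme $X$, projective and flat
over $O_K$, such that $X_K$ is smooth and geometrically irreducible of
dimension $d\ge1$. Thus $X(\CC)$ is the disjoint union of the connected
manifolds $X_\sigma$, for $\sigma:K\to\CC$. Metrics are smooth and invariant
under conjugation, and tensor products are written additively. We call a
Hermitian line bundle \emph{positive} if it satisfies (i) and (ii).

An element $x\in\aPic(X)\otimes\RR$ has a Chern form $c_1(x)$ and a
restriction $x_K\in\Pic(X_K)\otimes\RR$. For a cycle $Y$ of dimension $e$ we
have the intersection number $(x_1\cdots x_e\mid Y)$, and we omit $Y$ when
$Y=X$. It is symmetric, multilinear and invariant under birational pull-back,
and it requires no regularity (see \cite[\S2]{BGS}, \cite[\S1]{Zh1}). If $Y$
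lies over a prime $p$, it is $\log p$ times the geometric intersection number
over $\mathbb F_p$. If $Y$ is integral and $s$ is a nonzero rational section
of a Hermitian line bundle $M$ on $Y$, then
\begin{equation}\label{eq:ind}
 (M\cdot x_2\cdots x_e\mid Y)=(x_2\cdots x_e\mid\operatorname{div}s)
 -\int_{Y(\CC)}\log\|s\|\,c_1(x_2)\cdots c_1(x_e).
\end{equation}
In particular, if $\OO(\varphi)$ is the trivial bundle with
$\|1\|=\exp(-\varphi)$, then
\begin{equation}\label{eq:fun}
 \OO(\varphi)\cdot x_1\cdots x_d=\int_{X(\CC)}\varphi\,c_1(x_1)\cdots c_1(x_d).
\end{equation}
We put
$\deg_H(x)=\int_{X(\CC)}c_1(x)c_1(H)^{d-1}=[K:\QQ](x_K\cdot H_K^{d-1})$.

Here are the three quoted results. The norm of a global section is its
supremum norm on $X(\CC)$.
\begin{enumerate}
\item[(Z)] If $A$ is arithmetically ample, then for $m\gg0$ the lattice
$H^0(X,mA)$ has a basis of sections of norm $<1$ \cite[Corollary~4.8]{Zh1}.

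\item[(HS)] Let $A$ be positive, and let $\chi(mA)$ be the logarithm of the
volume of the unit ball of $H^0(X,mA)\otimes_\ZZ\RR$, the lattice having
covolume $1$. Then $\chi(mA)=A^{d+1}m^{d+1}/(d+1)!+o(m^{d+1})$
(\cite{GS1}; see also \cite{AB} and \cite[Theorem~1.4]{Zh1}).

\item[(NT)] A symmetric ample line bundle on an abelian variety $J$ over
$\overline K$ has a Weil height which is a quadratic form, and this form is
positive definite on $J(\overline K)\otimes\RR$ \cite[Chapter~3]{Se}.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $H$ be an arithmetically ample Hermitian line bundle on an arithmetic
variety $X$, and let $x\in\aPic(X)\otimes\RR$ satisfy $\deg_H(x)=0$. Then
$x^2\cdot H^{d-1}\le0$. In the case of equality,
\begin{enumerate}
\item[(a)] $x\cdot y\cdot H^{d-1}=0$ for all $y\in\aPic(X)\otimes\RR$ with
$\deg_H(y)=0$,
\item[(b)] $c_1(x)=0$, and
\item[(c)] $x_K=0$ in $\Pic(X_K)\otimes\RR$.
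\end{enumerate}
\end{theorem}

\begin{proof}
We begin with three lemmas.

\begin{lemma}\label{lem:twist}
If $A$ is positive, then $A+\OO(c)$ is arithmetically ample for all large
constants $c$. If $A$ is arithmetically ample, so is $A-\OO(\varepsilon)$ for
all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Suppose that a multiple of a positive bundle has finitely many sections of
norm $<1$ without common zero. Then (iii) holds, by induction on $\dim Y$.
Indeed, apply \eqref{eq:ind} to one of these sections that is nonzero on $Y$.
The divisor contributes a nonnegative amount, and the integral term a positive
amount.

Now choose finitely many sections generating some $mA$. Adding $\OO(c)$ to $A$
multiplies their norms by $e^{-mc}$, which gives the first assertion. For the
second, use (Z) to choose them of norm $<1$.
\end{proof}

\begin{lemma}\label{lem:BM}
Put $n=d+1$. Let $A_1,A_2$ be positive, with $A_1^n>0$ and $A_2^n>0$, and
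suppose that $G=A_1+A_2$ is arithmetically ample. Then
\[
 (A_1^n)^{1/n}+(A_2^n)^{1/n}\le(G^n)^{1/n}.
\]
\end{lemma}

\begin{proof}
Fix an embedding $\sigma$ and local coordinates $z_1,\dots,z_d$ centered at a
point of $X_\sigma$. Order the monomials by total degree and then
lexicographically. For a nonzero section $s$ of a line bundle on $X_\sigma$,
let $\nu(s)\in\ZZ^d$ be the exponent of the least monomial in its Taylor
series, in any local frame. Then $\nu(ss')=\nu(s)+\nu(s')$. For a $K$-subspace
$V\subset H^0(X_K,A)$, let $\nu(V)$ be the set of values of $\nu$ on the
nonzero elements of $V\otimes_\sigma\CC$. Gaussian elimination gives
$\#\nu(V)=\dim_KV$.

For a Hermitian line bundle $A$, let $V_t(A)$ be the $K$-span of the sections
in $H^0(X,A)$ of norm $\le e^{-t}$, and put
\[
 B(A)=\bigcup_{t\ge0}\bigl(\nu(V_t(A))+[0,1]^d\bigr)\times\{t\}\subset\RR^n.
\]
This is a finite union of compact boxes, of volume
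$\int_0^\infty\dim_KV_t(A)\,dt$.

Fix $l$ so large that the sections of $lG$ realize all $d$-jets at the chosen
point and that, by (Z), $V_0(lG)=H^0(X_K,lG)$. Then
$\nu(V_0(lG))\supset\{0,1\}^d$. Since $[0,2]^d=\{0,1\}^d+[0,1]^d$,
multiplication of sections gives
\begin{equation}\label{eq:sum}
 B(mA_1)+B(mA_2)\subset B((m+l)G)\qquad(m\ge1).
\end{equation}

To estimate the volumes, let $A$ be positive and let
$\lambda_1,\dots,\lambda_r$ be the successive minima of the lattice
$H^0(X,mA)$, so that $r=O(m^d)$. The $\QQ$-span $W_t$ of its elements of norm
$\le e^{-t}$ has dimension $\#\{i:\lambda_i\le e^{-t}\}$. Multiplying by a
$\ZZ$-basis of $O_K$, we see that $W_t\subset V_t(mA)\subset W_{t-c}$ with $c$
depending only on $K$. Hence
\[
 [K:\QQ]\vol B(mA)=\sum_i\max(0,-\log\lambda_i)+O(m^d).
\]
Minkowski's second theorem says that
$2^r/r!\le\lambda_1\cdots\lambda_r\,e^{\chi(mA)}\le2^r$, so
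$-\sum_i\log\lambda_i=\chi(mA)+O(m^d\log m)$. By (HS),
\[
 [K:\QQ]\vol B(mA)\ge A^n\,m^n/n!+o(m^n).
\]
For $A=G$ this is an equality, because all $\lambda_i<1$ for $m\gg0$ by (Z).

The Brunn--Minkowski inequality
$\vol(S)^{1/n}+\vol(T)^{1/n}\le\vol(S+T)^{1/n}$ holds for all nonempty compact
sets $S,T\subset\RR^n$. Apply it to \eqref{eq:sum}, divide by $m$, and let
$m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:height}
Suppose that $\xi\in\Pic(X_K)\otimes\RR$ has zero class in $H^2(X(\CC),\RR)$,
and that its Weil height is bounded on $X_K(\overline K)$. Then $\xi=0$.
\end{lemma}

\begin{proof}
Since $\Pic(X_K)$ injects into $\Pic(X_{\overline K})$, we may work over
$\overline K$. The first hypothesis means that
$\xi\in\Pic^0(X_{\overline K})\otimes\RR$. Let $\alpha:X_{\overline K}\to J$
be an Albanese map, and let $\Theta$ be a symmetric ample line bundle on $J$.
With $q$ its height from (NT), put $\langle u,v\rangle=q(u+v)-q(u)-q(v)$.

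The homomorphism $J(\overline K)\to\Pic^0(X_{\overline K})$,
$b\mapsto\alpha^*(t_b^*\Theta-\Theta)$, is surjective, so $\xi$ is the image
of some $a\in J(\overline K)\otimes\RR$. A Weil height for
$t_b^*\Theta-\Theta$ is $u\mapsto q(u+b)-q(u)=\langle u,b\rangle+q(b)$. Thus
$\langle\,\cdot\,,a\rangle$ is bounded on the image of $\alpha$. As this image
generates $J$, every point of $J(\overline K)$ is a sum of a bounded number of
its points and their negatives. So the homomorphism $\langle\,\cdot\,,a\rangle$
is bounded on $J(\overline K)$, and hence is zero. By (NT), $a=0$.
\end{proof}

We now prove Theorem~\ref{thm:main}. By \eqref{eq:fun} and $\deg_H(x)=0$,
adding $\OO(c)$ to $x$, with $c$ constant, changes neither $x^2\cdot H^{d-1}$
nor any of the assertions (a)--(c). It adds $c\deg_H(H)$ to $x\cdot H^d$. We
may therefore assume that
\begin{equation}\label{eq:norm}
 x\cdot H^d=0.
\end{equation}

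\medskip
\emph{Step 1: the inequality and} (a).
Let $M$ be a Hermitian line bundle. Since $H^{d+1}>0$, the function
$F(t)=((H+tM)^{d+1})^{1/(d+1)}$ is smooth near $0$. For large integers $N$,
Lemma~\ref{lem:BM} applies to $NH+M$ and $NH-M$, and gives
$F(1/N)+F(-1/N)\le2F(0)$. Hence $F''(0)\le0$, that is,
\[
 (M^2\cdot H^{d-1})(H^{d+1})\le(M\cdot H^d)^2.
\]
This extends to rational combinations of Hermitian line bundles by
homogeneity, and to real ones by continuity in the coefficients. Taking $M=x$
gives $x^2\cdot H^{d-1}\le0$.

Thus the form $(y,y')\mapsto y\cdot y'\cdot H^{d-1}$ is negative semidefinite
on the kernel of $\deg_H$, and (a) follows from the Cauchy--Schwarz
inequality. From now on we assume that $x^2\cdot H^{d-1}=0$.

\medskip
\emph{Step 2: proof of} (b).
Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $c_1(x)$ with respect to
$\omega=c_1(H)$, and put $\varphi=\sum\mu_i$. This function is smooth and
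invariant under conjugation, and $c_1(x)\omega^{d-1}=\varphi\,\omega^d/d$.
Taking $y=\OO(\varphi)$ in (a) gives $\int\varphi^2\omega^d=0$, so
$\varphi=0$. This settles the case $d=1$. If $d\ge2$, then
\[
 d(d-1)\,c_1(x)^2\omega^{d-2}=\sum_{i\ne j}\mu_i\mu_j\,\omega^d
 =-\sum_i\mu_i^2\,\omega^d.
\]
By Lemma~\ref{lem:twist}, the inequality of Step~1 also holds for
$H-\OO(\varepsilon)$. With \eqref{eq:fun} it reads
\[
 0\ge x^2\cdot(H-\OO(\varepsilon))^{d-1}
 =-\varepsilon(d-1)\int_{X(\CC)}c_1(x)^2\omega^{d-2}
 =\frac{\varepsilon}{d}\int_{X(\CC)}\sum_i\mu_i^2\,\omega^d.
\]
Hence all $\mu_i$ vanish.

\medskip
\emph{Step 3: proof of} (c).
Let $P$ be a closed point of $X_K$, with residue field $\kappa$ and closure
$Z\subset X$. The function $P\mapsto(x\mid Z)/[\kappa:\QQ]$ is a Weil height
for $x_K$. By (b) and Lemma~\ref{lem:height}, it suffices to prove that
$(x\mid Z)=0$.

Let $\pi:X'\to X$ be the blow-up along $Z$, with exceptional Cartier divisor
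$E$. Then $X'$ is an arithmetic variety and $E_K\simeq\mathbb P^{d-1}_\kappa$.
We omit $\pi^*$ from the notation and write $E$ also for $\OO_{X'}(E)$. For a
suitable metric on $E$, the bundle $mH-E$ is positive for $m\gg0$. Indeed, (i)
holds because $-E$ is $\pi$-ample. For (ii), take the standard metric on the
blow-up of finitely many points \cite[Chapter~1, \S4]{GH} and average it under
conjugation. After replacing $H$ by $mH$ and rescaling the metric of $E$ as in
Lemma~\ref{lem:twist}, we may assume that
\[
 A=H-E
\]
is arithmetically ample on $X'$.

For $y_2,\dots,y_d\in\aPic(X')\otimes\RR$, let $\delta$ be their geometric
intersection number on $E_K$, taken over $\kappa$ (so $\delta=1$ if $d=1$).
We claim that
\begin{equation}\label{eq:exc}
 x\cdot E\cdot y_2\cdots y_d=(x\cdot y_2\cdots y_d\mid E)=\delta\,(x\mid Z).
\end{equation}
The first equality is \eqref{eq:ind} for the canonical section of $E$; the
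integral vanishes by (b). The second is the projection formula. To check it,
note that it is linear in $x$, and that $\Pic(Z)$ is finite because $Z$ is the
spectrum of an order in $\kappa$. So we may replace $x$ by a Hermitian line
bundle having a nowhere vanishing section $s$ on $Z$. By \eqref{eq:ind}, both
sides then equal $-\delta\sum_{z\in Z(\CC)}\log\|s(z)\|$.

On $E_K$, the bundle $A$ restricts to the hyperplane bundle, while $x$ and $H$
restrict to zero. Moreover $H^{d-1}-A^{d-1}$, as a polynomial in $H$ and $E$,
is divisible by $E$. Hence \eqref{eq:exc} and \eqref{eq:norm} give
\begin{align*}
 x^2\cdot A^{d-1}&=x^2\cdot H^{d-1}=0,\\
 x\cdot H\cdot A^{d-1}&=x\cdot H^d=0,\\
 x\cdot E\cdot A^{d-1}&=(x\mid Z).
\end{align*}
We also have $\deg_A(x)=0$ by (b). So the first line allows us to apply (a),
which was proved for all arithmetic varieties, to $(X',A,x)$. Since
$\deg_A(H)=\int\pi^*\omega\,c_1(A)^{d-1}>0$, there is a real number $\tau$
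with $\deg_A(E-\tau H)=0$. Therefore
\[
 0=x\cdot(E-\tau H)\cdot A^{d-1}=(x\mid Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Now $X$ is regular and $f$ has geometrically connected fibers. Hence $X$ is an
arithmetic variety over $O_K$, we have $\achow^1(X)=\aPic(X)$, and
$\achow^1(X)_\RR$ is a quotient of $\aPic(X)\otimes\RR$. The inequality is
thus contained in Theorem~\ref{thm:main}. If $nx=f^*(u)$, then
$n^2x^2=f^*(u^2)=0$, so equality holds.

Conversely, suppose that equality holds. By (c), $x_K$ is torsion. After
replacing $x$ by a positive multiple, we can represent it by a pair $(D,g)$
with $D$ vertical. By (b) we have $dd^cg=0$, so $g$ is constant on each
$X_\sigma$.

Let $D_{\mathfrak p}$ be the part of $D$ in a closed fiber $X_{\mathfrak p}$
of $f$, and let $\rho\in\QQ$ be the largest number for which
$R=D_{\mathfrak p}-\rho X_{\mathfrak p}$ is effective. Then some component of
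the fiber does not occur in $R$. If $R\ne0$, connectedness provides a
component $C$ which meets $R$ but does not occur in it. As $H$ is ample on $C$
and $\OO_X(X_{\mathfrak p})$ is trivial on $C$, we get
\[
 x\cdot(C,0)\cdot H^{d-1}=(R\cdot H^{d-1}\mid C)>0,
\]
contrary to (a). So $D$ is a rational combination of fibers, and a positive
multiple of $(D,g)$ comes from $\Spec(O_K)$.
\end{proof}

The same proof applies with real coefficients. For $x\in\achow^1(X)_\RR$,
assertion (c) says that the generic fiber of a representing divisor is a real
combination of principal divisors. So $x$ itself is represented by a pair
$(D,g)$ with $D$ a real vertical divisor, and we take $\rho\in\RR$. We obtain:
\begin{enumerate}
\item[(B$_\RR$)] \emph{If $x\in\achow^1(X)_\RR$ and $\deg_H(x)=0$, then
$x^2\cdot H^{d-1}\le0$, and equality implies $x=f^*(u)$ for some
$u\in\achow^1(\Spec(O_K))_\RR$.}
\end{enumerate}

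\section{Proof of Theorem A}

(1) This follows from (2). A nonzero $x$ in the kernel of $L^{d-1}$ would
satisfy both $L^d(x)=0$ and $\adeg(x\cdot L^{d-1}(x))=0$.

\medskip
(2) Let $L^d(x)=0$, so that $x\cdot H^d=0$. Choose $t\in\RR$ with
$\deg_H(x-tH)=0$. By (B$_\RR$),
\[
 x^2\cdot H^{d-1}+t^2H^{d+1}=(x-tH)^2\cdot H^{d-1}\le0.
\]
Suppose that $x^2\cdot H^{d-1}\ge0$. Since $H^{d+1}>0$, we must have $t=0$ and
$x^2\cdot H^{d-1}=0$. Then $x=f^*(u)$ by (B$_\RR$), and
\[
 0=x\cdot H^d=\adeg(u)\,(H_K^d).
\]
By the finiteness of the class group and Dirichlet's unit theorem, the map
$\adeg:\achow^1(\Spec(O_K))_\RR\to\RR$ is an isomorphism. Hence $u=0$, and so
$x=0$. \qed

\end{document}
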